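\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tr}{tr}

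\begin{document}

\title{A Krull-Schmidt Theorem for All Reduced One-dimensional Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be a reduced Noetherian local ring of dimension one. The isomorphism classes of maximal Cohen-Macaulay (MCM) $R$-modules, together with $0$, form a monoid $\C(R)$ under direct sum. It is \emph{factorial} if decompositions into indecomposables are unique, and \emph{half-factorial} if the number of summands is unique. The \emph{set of lengths} of a module consists of the numbers of summands in its decompositions into indecomposables. The \emph{elasticity} $\rho(\C(R))$ is the supremum of the ratios of two lengths of one module. Put $m=\#\Spec(\hat R)-\#\Spec(R)$.

Baeth \cite{B07} studied rings of finite Cohen-Macaulay type that contain a field and have perfect residue field of characteristic not $2$, $3$ or $5$. He showed that $\C(R)$ is factorial for $m=0$, is half-factorial for $m=1$, and has elasticity $3/2$ for $m=2$. Baeth and Luckas \cite{BL} removed the hypotheses on fields. Levy and Odenthal \cite{LO2} studied factoriality for general semiprime orders. In infinite type, Crabbe and Saccon \cite{CS} and Baeth and Saccon \cite{BS} treated the case where $\hat R$ is reduced and $\hat R/P$ has infinite type for some, or for all, minimal primes $P$. As explained in \cite{BG}, what is missing in general is a description of the ranks of the indecomposable $\hat R$-modules.

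We determine these ranks modulo the constant ranks, which is all that sets of lengths depend on. As a result we decide factoriality and half-factoriality, and compute the elasticity, for every $R$ (Theorem \ref{main}). The Cohen-Macaulay type, the characteristic and the residue field are arbitrary, and $\hat R$ need not be reduced. When $m>0$ there is a dichotomy, which is read off from at most two blow-ups of $\hat R$. In one case every finite non-empty set of integers $\geq2$ is a set of lengths. In the other the elasticity is $1$, $3/2$, $2$, $5/2$ or $3$, and we say which.

Section 2 sets up the dichotomy, Section 3 constructs indecomposables, and Section 4 bounds their ranks. Section 5 returns to $R$. Several methods are adapted from earlier work. The parameter count in Section 3 follows Kac \cite{Kac}. The passage to bundles on an exceptional curve goes back to Kahn \cite{Kahn}. Drozd, Greuel and Kashuba \cite{DGK} used it to describe the modules over the curves $T_{pq}$ over an algebraically closed field. Lemma \ref{optimal} is modeled on the optimal extensions of Chen and Sun \cite{ChS}. Lemma \ref{lagr} is a coordinate-free substitute for the reduction of bunches of semichains \cite{Bon}.

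\section{Tame and Wild Complete Rings}

In Sections 2--4, $(S,\m,k)$ is a complete one-dimensional Cohen-Macaulay local ring of multiplicity $e$, with minimal primes $P_1,\dots,P_s$ and $s\geq2$. Its total quotient ring is $Q=\prod Q_i$, where $Q_i=S_{P_i}$. We call the indices $i$ \emph{branches}. The image of $S$ in $Q_i$ has multiplicity $e_i$, and $e=\sum e_i$.

A \emph{lattice} is a finitely generated torsion-free module $M$ such that each $M_{P_i}$ is free, say of rank $r_i$. We put $\rank M=(r_1,\dots,r_s)$. The unit vectors of $\Z^s$ are $\be_i$, and $\one=\sum\be_i$. Two vectors are \emph{congruent} if they differ by a multiple of $\one$.

Let $S_1=\bigcup_j(\m^j:\m^j)$ be the blow-up of $S$. The ideal $\m S_1$ is principal. If $T\subset Q$ is a finite extension of $S$ and $\m T=tT$, then $\dim_kT/tT=e$.

\begin{lem}\label{three}
Suppose $e=3$.
\begin{enumerate}
\item If $S_1$ is local of multiplicity $3$, let $S_2$ be its blow-up. There is $t\in\m$ such that $\m S_2=tS_2$, $\m=tS+\mathfrak a$ and $S_2=S[t^{-2}\mathfrak a]$, where $\mathfrak a=S\cap t^2S_2$.
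\item Otherwise, either $S$ is reduced and has finite Cohen-Macaulay type, or $S_1$ has two local factors with one branch each.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $S_1$ is local, some $t\in\m$ generates $\m S_1$. Since $\dim_kS_1/tS_1=3$, the residue field of $S_1$ is $k$ and $t$ is a reduction of its maximal ideal $\m_1$. Hence $\m\subset tS+t\m_1\subset tS+t^2S_2$. It follows that $S_1=S[t^{-1}\mathfrak a]$, $\m_1=(t,t^{-1}\mathfrak a)$ and $S_2=S[t^{-2}\mathfrak a]$.

(2) Suppose $S$ is reduced, with normalization $\bar S$. It has finite type if $(\m\bar S+S)/S$ is cyclic \cite[Ch.~4]{LW}. If this module is not cyclic, the image of $\m$ in $\m\bar S/\m^2\bar S$ is a line, spanned by some $t$. Then $S_1\subset S+t\bar S$ is local of multiplicity $3$, which is excluded.

If $S$ is not reduced, then $s=2$ and $Q$ has length $3$. So $S_1$ would have multiplicity $3$ if it were local.
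\end{proof}

Call $S$ \emph{wild} if one of the following holds, and \emph{tame} otherwise.
\begin{itemize}
\item[(W1)] $e\geq5$.
\item[(W2)] $e=4$, and some local factor of $S_1/\m S_1$ has length at least $3$ over itself.
\item[(W3)] $e=3$, $S_1$ is local of multiplicity $3$, and $S_2$ is local with residue field $k$.
\end{itemize}
The names are suggested by the theorem of Drozd and Greuel \cite{DG}, which we do not use. Rings of finite type are tame, and for them we have the following result.

\begin{thm}[Baeth and Luckas \cite{BL}]\label{finite}
If $S$ has finite Cohen-Macaulay type, the rank of an indecomposable lattice is in $\{0,1\}^s$ or is a permutation of $(2,1)$, $(2,2)$ or $(2,1,1)$. In particular, it is congruent to a vector in $\{0,1\}^s$.
\end{thm}

Now let $S$ be tame and not of finite type, so that $e$ is $3$ or $4$. Put $T=S_2$ in the situation of Lemma \ref{three}(1), and $T=S_1$ otherwise. Let $C=T/\m T$. Each local factor of $C$ has length at most $2$. A pair $\{i,j\}$ of distinct branches is \emph{exceptional} in the following cases.
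\begin{itemize}
\item[(E1)] The two branches belong to the same local factor of $T$.
\item[(E2)] $e=4$, $C\cong k\times k\times C'$ with $C'$ local, and $i,j$ belong to the first two factors.
\item[(E3)] $e=4$ and $C\cong k\times K$ with $K$ a cubic field extension of $k$. (Here $s=2$.)
\end{itemize}
By convention, a ring of finite type has no exceptional pairs. Exceptional pairs are disjoint, and if $s=4$ their number is $0$ or $2$.

\section{Constructing Indecomposable MCM Modules}

We use the following observation several times.

\begin{lem}\label{glue}
Suppose $e_i=1$, so that $V=S/P_i$ is a discrete valuation ring. Let $M^0\supset M^1\supset\m M^0$ be non-zero lattices of rank $0$ at $i$ that have no common non-trivial decomposition. Put $r=\dim_kM^0/M^1$. Then the fiber product $M$ of $M^0$ and $V^r$ over $k^r$ is indecomposable.
\end{lem}

\begin{proof}
A decomposition of $M$ induces one of the pair $(M^0,M^1)$, so one summand is supported on the branch $i$. That summand lies in $\m V^r$ and is a summand of the projection $V^r$ of $M$. Hence it is zero.
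\end{proof}

\begin{thm}\label{wild}
If $S$ is wild, every vector in $\Z^s$ is congruent to the rank of an indecomposable lattice.
\end{thm}

\begin{proof}
After renumbering the branches, we are in one of four cases.
\begin{itemize}
\item[(A)] (W1) holds.
\item[(B)] $e_1=e_2=2$, $e=4$, and $S_1$ is local with residue field $k$.
\item[(C)] (W3) holds.
\item[(D)] $e=4$, $e_s=1$, and the other branches belong to one local factor of $S_1$, whose residue field is $k$.
\end{itemize}
In case (D) we discard the last branch until the end of the proof, and write $Q$ for $\prod_{i<s}Q_i$.

\medskip\noindent\emph{Step 1: A filtration.}
In this proof let $T$ be the image in $Q$ of $S_1$, or of $S_2$ in case (C). Let $T_i$ be its image in $Q_i$, and let $t$ generate $\m T$. Outside case (A) we take $t\in\m$. Then $\m$ maps into $tS+t\rad T$ in cases (B) and (D), and into $tS+t^2\rad T$ in case (C).

We choose local rings $O_i\supset T_i$ and elements $\pi_i$ with $tO_i=\pi_i^{d_i}O_i$.
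\begin{itemize}
\item In case (A), take $O_i=T_i$ and $\pi_i=t$.
\item In the other cases, if $Q_i$ is a field, let $O_i$ be the normalization of $T_i$ and $\pi_i$ a uniformizer.
\item If $Q_i$ is not a field, then $e_i\leq3$ forces $S/P_i$ to be a discrete valuation ring with uniformizer $t$. Take $O_i=T_i[t^{-1}\operatorname{nil}(T_i)]$ and $\pi_i=t$.
\end{itemize}
Put $B_i=O_i/\pi_iO_i$ and $\kappa_i=\dim_kB_i$, so $e_i=\kappa_id_i$. Let $d=\max d_i$. Every $d_i$ is $1$ or $d$, and $d=3$ occurs only in case (D) with one branch remaining.

Filter $Q$ by the ideals $\pi_i^jO_i$, giving $\pi_i$ degree $d/d_i$. Then $t$ has degree $d$, and outside case (A) we have $\rad T\subset\Fil^1$. Put $c=1,\ d+1,\ 2d+1,\ d+1$ in cases (A), (B), (C), (D) respectively. By iterating the inclusions above we obtain:
\begin{equation}\label{powers}
\text{modulo $\Fil^c$, each element of $S$ is a unit of $S$ times a power of $t$.}
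\end{equation}

Let $\cW=\bigoplus Q_i^{r_i}$ be filtered so that $r_{ia}$ basis vectors on branch $i$ have degree $a$, for $0\leq a<d/d_i$. Then $\gr_j\cW$ is the sum of the modules $B_i^{r_{ia}}$ with $a\equiv j\pmod{d/d_i}$. Its dimension $N_j$ depends only on $j$ modulo $d$. A graded $\gr Q$-submodule of $\gr\cW$ is determined by its \emph{components}, one submodule of each $B_i^{r_{ia}}$.

\medskip\noindent\emph{Step 2: Flags.}
A \emph{chain} is a sequence of lattices $M^0\supset\dots\supset M^p=tM^0$ spanning $\cW$, where $p=2$ in case (D) and $p=1$ otherwise. Identify $\gr_j\cW$ with $\gr_{j+d}\cW$ by means of $t$. For each class $j$ modulo $d$, the spaces $\gr_{j'}M^a$ with $j'\equiv j$ form a flag in $\gr_j\cW$. We call $\gr_{j'}M^a/\gr_{j'}M^{a+1}$ the \emph{step} of degree $j'$ and type $a$. Along a flag, the steps are ordered by increasing degree and then by decreasing type.

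We prescribe the dimensions of consecutive steps, as fractions of $N_j$, by the following table. For $0\leq j<d$ the first step listed has degree $j$ and type $p-1$. Unlisted steps are zero.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|}\hline
\text{case}&\text{class }0&\text{class }j,\ 0<j<d\\\hline
\text{(A)}&\frac12,\frac12&\\
\text{(B)}&\frac13,\frac13,\frac13&\frac12,\frac12\\
\text{(C)}&\frac14,\frac14,\frac14,\frac14&\frac13,\frac13,\frac13\\
\text{(D)}&\frac29,\frac16,\frac29,\frac16,\frac29&\frac13,\frac13,\frac13\\\hline
\end{array}
\]
Every family $F$ of flags of this shape comes from a chain, whatever the dimensions of the listed steps. To see this, lift a homogeneous $k[t^{\pm1}]$-basis of $\gr\cW$ adapted to $F$. Let $M^0$ be spanned over $S$ by $\Fil^c\cW$ and the lifts. In case (D), let $M^1$ be spanned by $\Fil^c\cW$, the lifts of type $1$, and $t$ times the lifts of type $0$. By \eqref{powers} the associated flags are $F$, and $\m M^0\subset M^1$.

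For the moment allow real dimensions. Put $\omega_0=1+\eta$ with $\eta>0$ small, and $\omega_j=1$ for $0<j<d$. Let $r_{ia}$ be the sum of the $\omega_j$ with $j\equiv a\pmod{d/d_i}$. Every branch then has rank $\sum\omega_j$. In case (D), the steps of type $0$ also have total dimension $\sum\omega_j$. If $n_j^{\max}$ denotes the largest step in class $j$, then
\begin{equation}\label{slack}
N_j-n_j^{\max}>2\omega_j .
\end{equation}
Indeed, at $\eta=0$ the left side for $j=0$ is $e/2$, $8/3$, $9/4$ or $7/3$. For $j\neq0$ it is $2$ at $\eta=0$, and it increases with $\eta$ because a branch with $d_i=d$ contributes to every class.

For a listed step $\sigma$, let $\gamma_\sigma$ be the total dimension of the later steps of its flag minus that of the earlier ones. At $\eta=0$ all $N_j$ are equal. The ratios $\gamma_\sigma/N_j$, in order of degree, are then as follows. The entries marked $*$ belong to the classes $j\ne0$; they are absent if $d=1$ and repeated if $d=3$.
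\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\text{(A)}\ \ \frac12,-\frac12;&
\text{(B)}\ \ \frac23,\frac12^*,0,-\frac12^*,-\frac23;\\
\text{(C)}\ \ \frac34,\frac23^*,\frac14,0^*,-\frac14,-\frac23^*,-\frac34;\qquad&
\text{(D)}\ \ \text{type 1: }\frac79,\frac23^*,0,-\frac23^*,-\frac79;\ \ \text{type 0: }\frac7{18},0^*,-\frac7{18}.
\end{array}
\]

Now multiply all dimensions by a large number $h$ and round them, changing each by $O(1)$. We can do so in such a way that the ranks $r_i$ have any prescribed differences. In case (D), $r_s$ here means the total dimension of the steps of type $0$. If $d=3$ we give classes $1$ and $2$ the same dimensions.

Assign the largest value of $\gamma$ to the unlisted steps that precede the listed ones, and the smallest value to those that follow. Then $\gamma$ is non-increasing along each flag, and for each type it is non-increasing in the degree.

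For a family of flags in a graded submodule or quotient of $\gr\cW$, with steps of dimensions $n'_\sigma$, put $\theta=\sum\gamma_\sigma n'_\sigma$. Then $\theta(F)=0$. Summation by parts gives two monotonicity properties.
\begin{itemize}
\item[(i)] Enlarging the members of the flags within a fixed space does not decrease $\theta$.
\item[(ii)] For a fixed chain, enlarging the filtration, with $t$ still of degree $d$, does not increase $\theta$.
\end{itemize}
For (ii), note that the steps of type $a$ and degree $\geq j$ have total dimension equal to the length of the image of $\Fil^j\cap M^a$ in $M^a/M^{a+1}$.

\medskip\noindent\emph{Step 3: General flags.}
Call the situation \emph{thick} in case (A), and also if some $B_i$ is neither a field nor $k[\eps]/(\eps^2)$. The latter happens otherwise only in case (D), with one branch remaining and $d=1$. A graded submodule $U\ne0,\gr\cW$ is \emph{admissible} if the situation is not thick, or if its components are free summands.

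We claim that for large $h$ there is an $F$ such that
\begin{equation}\label{stable}
\theta(F\cap U)<0\quad\text{for every admissible }U,
\end{equation}
and such that, in the thick situation, $\gr_0M^0$ generates $\gr_0\cW$ over $\prod B_i$.

Write $v=(i,a)$ and $\kappa_v=\kappa_i$. A component of $U$ of dimension $y_v\kappa_vr_v$ moves in a family of dimension at most $\kappa_vr_v^2y_v(1-y_v)$. For free summands this family is a Grassmannian over $B_i$. For $B_i=k[\eps]/(\eps^2)$, the submodules of $B_i^{\alpha+\beta+\lambda}$ isomorphic to $B_i^\alpha\oplus k^\beta$ form an affine bundle over a flag variety, of dimension
\[
2\alpha\lambda+\alpha\beta+\beta\lambda\leq(2\alpha+\beta)(2\lambda+\beta)/2 .
\]

Let $n_\sigma$ and $n'_\sigma$ be the dimensions of the steps of $F$ and $F\cap U$. Put $n''_\sigma=n_\sigma-n'_\sigma$ and $z_j=\dim U_j/N_j$. For fixed $U$, the flags with given $n'$ form a stratum of codimension $\sum n'_\sigma n''_\tau$, summed over the pairs with $\sigma$ before $\tau$ in one flag. Letting $U$ vary, we get a locus of codimension at least $(\theta+\Delta)/2$, where $\theta=\theta(F\cap U)$ and
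\[
\Delta=\sum_jN_j^2z_j(1-z_j)-\sum_\sigma n'_\sigma n''_\sigma-2\sum_v\kappa_vr_v^2y_v(1-y_v).
\]
In the last sum write one factor $r_v$ as a sum of terms $h\omega_j+O(1)$. Concavity of $z(1-z)$ then gives
\[
\Delta\geq\sum_j\bigl(N_j-n_j^{\max}-2h\omega_j-O(1)\bigr)N_jz_j(1-z_j).
\]
Some $z_j$ lies strictly between $0$ and $1$, because a branch with $d_i=d$ has the same component in every class. For that $j$ we have $N_jz_j(1-z_j)\geq1/2$. By \eqref{slack}, $\Delta\geq c_0h$ for a constant $c_0>0$.

In the thick situation, $\dim\gr_0M^0$ exceeds each $r_i$ by a positive multiple of $h$. So the flags for which $\gr_0M^0$ lies in a maximal submodule also have codimension at least a positive multiple of $h$.

If $k$ is infinite, the claim follows because the $k$-points of a flag variety are dense. Suppose $|k|=q$. Each bad locus is the image of a tower of boundedly many affine bundles and flag bundles, and each flag has boundedly many steps. Such a tower has $O(q^{\dim})$ points. The number of numerical types of loci is polynomial in $h$. Thus the proportion of bad $F$ tends to $0$, and the claim holds in this case too.

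\medskip\noindent\emph{Step 4: Indecomposability.}
Take a chain with flags $F$ as in Step 3. Suppose it decomposes along a non-trivial splitting $\cW=\cW'\oplus\cW''$. The submodules $U'=\gr\cW'$ and $U''=\gr\cW''$ are admissible: in the thick situation $\Fil^0\cW=(\prod O_i)M^0$ decomposes too.

Consider the part of the chain in $\cW'$. Let $\theta_1$ be its value for the filtration induced from $\cW$, and $\theta_2$ its value for the larger filtration of $\cW'\cong\cW/\cW''$. By (i), (ii) and \eqref{stable},
\[
0>\theta(F\cap U')\geq\theta_1\geq\theta_2\geq\theta\bigl(F/(F\cap U'')\bigr)=-\theta(F\cap U'')>0 .
\]
This is a contradiction. In cases (A)--(C), $M^0$ is the required lattice. In case (D), apply Lemma \ref{glue}.
\end{proof}

We turn to tame rings.

\begin{prop}\label{exist}
If $\{i,j\}$ is exceptional, some indecomposable lattice has rank congruent to $\be_i-\be_j$.
\end{prop}

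\begin{proof}
Write $\m T=tT$. Suppose $e=4$, and let $L$ be a $T$-lattice. Let $F$ be a $k$-subspace that generates $W=L/tL$ over $C$. Its preimage $M$ is an $S$-lattice with $TM=L$. So $M$ is indecomposable if no non-trivial idempotent of $\End_C(W)$ preserves $F$.

\emph{Cases (E2) and (E3).} If $e_i=1$, apply Lemma \ref{glue} to $T'\supset tT'$, where $T'$ is the local factor of $T$ with $\dim_kT'/tT'>1$. This leaves case (E3) with $e_i=3$. Take $L$ of rank $2\be_i$, so $W=K^2$ with $K=k(\xi)$. Let $F$ be spanned by $(1,0)$, $(0,1)$ and $(\xi,\xi^2)$. The determinant $\bigwedge^2_kF\to K$ is injective, so each $K$-line meets $F$ in dimension at most $1$. Hence $F$ does not decompose.

\emph{Case (E1).} Let $T_p$ be the factor in question, with residue field $K$. Let $\eps$ generate the maximal ideal of $C_p=T_p/tT_p$, and let $V_i$ be the image of $T_p$ in $Q_i$. Put
\[
L_p=T_p\oplus V_i^2,\qquad W_p=L_p/tL_p=C_p\oplus Ky_1\oplus Ky_2 .
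\]
Each $g\in\End_C(W_p)$ acts on $K\eps$ and on $W_p/\operatorname{soc}W_p$ by the same scalar $c(g)\in K$. We impose conditions on $g$ under which $c(g)=0$ implies $g^2=0$. This rules out non-trivial idempotents.

If $K\ne k$, then $T=T_p$ and $e=4$. Let $\xi\in C$ lift a generator of $K$, and let $F$ be spanned by $y_1$, $\eps-\xi y_1$, $1$ and $\xi+y_2$. The first two vectors span $F\cap\operatorname{soc}W_p$, which is a $k$-form of $N=K\eps+Ky_1$. Suppose $gF\subset F$ and $c(g)=0$. Then $gW_p\subset N$, and $g\eps=0$ forces $g$ to kill both vectors. So $g^2=0$. The rank obtained is $(3,1)$.

Now let $K=k$, and let $C'$ be any commutative $k$-algebra of dimension $2$. It is self-injective. We can therefore make $W_p$ a free $C'$-module of rank $2$ with two properties. First, $\eps$ is a basis vector. Second, the functional $W_p\to W_p/\operatorname{soc}W_p=k$ kills $N=C'\eps$ and generates the $C'$-module $\Hom_k(W_p/N,k)$. If $g$ commutes with $C'$ and $c(g)=0$, then $gN=0$ and $gW_p\subset N$.

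For $e=4$, write $T=T_p\times T'$ and take $C'=T'/tT'$. Put $L=L_p\oplus T'^2$, and let $F$ be the graph of a $C'$-isomorphism $W_p\to C'^2$.

For $e=3$, write $T=T_p\times V$ and take $t$ as in Lemma \ref{three}. Take $C'=k\times k$, so that $W_p=U_1\oplus U_2$. Put $L=L_p\oplus V^2$ and identify $V^2/tV^2$ with $W_p/U_1$. Let $F_1$ be the graph of $W_p\to W_p/U_1$, and let $F_0$ be its part over $U_2$. Let $M$ be generated by $t^2L$, lifts of a basis of $F_0$, and $t$ times lifts of a basis of $F_1$.

Since $\m\subset tS+t^2T$, the images of $M$ and $t^{-1}M\cap L$ in $L/tL$ are $F_0$ and $F_1$. The projection of $M$ to the last branch is $V^2$. The projection of $M$ to $QL_p$ and the module $t^{-1}(M\cap QL_p)$ have images $U_2$ and $U_1$ in $W_p$, and their sum is $L_p$. Hence endomorphisms of $M$ preserve $L$, $U_1$ and $U_2$, and $M$ is indecomposable.

In both cases the rank is $2\cdot\one+\be_i-\be_j$.
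\end{proof}

\section{Ranks of Indecomposables over Tame Rings}

The aim of this section is to show that no other ranks occur.

\begin{thm}\label{tame}
If $S$ is tame, the rank of every indecomposable lattice $M$ is congruent to a vector in $\{0,1\}^s$ or to $\be_i-\be_j$ for an exceptional pair $\{i,j\}$.
\end{thm}

By Theorem \ref{finite} we may assume that $S$ does not have finite type. We may also assume that $k$ is infinite, by passing to the completion of $S[z]_{\m[z]}$. This preserves the branches, the blow-ups and the exceptional pairs. It also preserves indecomposability, since $\End(M)/\rad\otimes_kk(z)$ is a division ring. Choose $t\in\m$ with $\m T=tT$.

Put $w=1$ if $e=4$ and $w=2$ if $e=3$, so that $we=2+2w$. Let $V\subset C$ be the image of $t^{-w}(S\cap t^wT)$. It is a subspace containing $1$, and it generates $C$. This is clear if $e=4$, and is part of Lemma \ref{three}(1) if $T=S_2$. In the remaining case the image of $t^{-1}\m$ generates the three-dimensional algebra $C$, so its square is all of $C$.

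If $C$ is generated by one element, then a general element of $V$ generates it. Indeed, over $\bar k$ a generator need only separate the points and have non-zero derivative at the non-reduced ones. Since $s\geq2$, the only other possibility is
\begin{equation}\label{insep}
e=4,\qquad C=K[\eps]/(\eps^2),\qquad K/k\text{ inseparable of degree }2 .
\end{equation}
We postpone this case to the end of the section. Until then, fix $\beta\in T$ with $t^w\beta\in S$ and $C=k[\beta]=k[v]/(f)$.

\subsubsection*{Passage to the projective line}

Let $L$ be a $T$-lattice spanning $Q\otimes M$. Put $W=L/tL$, and let $F_j$ be the image of $t^{-j}M\cap L$ in $W$. Then $F_j\subset F_{j+1}$ and $\beta F_j\subset F_{j+w}$. Also $F_j=0$ for $j\ll0$ and $F_j=W$ for $j\gg0$. Thus $F=\bigoplus F_j$ is a graded module over $k[X,Y]$, where $X$ has degree $1$ and acts by inclusion, and $Y$ has degree $w$ and acts by $\beta$. As $X$ is $F$-regular, the minimal free resolution of $F$ has length one.

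This resolution gives a pair $G=(G_1\subset G_0)$ of vector bundles, of some rank $n$, on the weighted projective line $\PP=\PP(1,w)$, regarded as a stack. The quotient $G_0/G_1=W$ is supported on $Z=\Spec C$. Here $Z$ lies in the affine line with coordinate $v=Y/X^w$, and $\cO(Z)\cong\cO(2+2w)$. We write $\deg\cO(a)=a$. The dualizing sheaf is $\cO(-1-w)$, and every bundle $H$ satisfies
\begin{equation}\label{rr}
\chi(H)+\chi(H(w-1))=\tfrac2w(\deg H+w\rank H).
\end{equation}
A subspace of the generic fiber cuts out a \emph{subpair} of $G$ and a \emph{quotient pair}. The \emph{slope} of a pair is $\mu(G)=(\deg G_0+\deg G_1)/2n$. Finally, put
\[
x_i=r_i-n/2,\qquad\text{where }\rank M=(r_1,\dots,r_s).
\]

\begin{lem}\label{optimal}
We can choose $L$ so that non-zero subpairs of $G$ have slope $<-w$ and non-zero quotient pairs have slope $\geq-w-1$.
\end{lem}

\begin{proof}
Put $\Psi(L)=\sum_{j\leq0}\dim F_j+\sum_{j\geq w}\dim W/F_j$. A bound on $\Psi$ gives $t^NL\subset M$ for a fixed $N$. So we can choose $L$ maximal among the lattices that minimize $\Psi$.

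Let $W'$ be a $C$-submodule of $W$, with preimage $L'$. Put $W''=W/W'$, $F'_j=F_j\cap W'$ and $F''_j=F_j/F'_j$. Replacing $L$ by $t^{-1}L'$ changes $\dim F_j$ to $\dim F''_j+\dim F'_{j-1}$. Replacing $L$ by $L'$ changes it to $\dim F''_{j+1}+\dim F'_j$. The choice of $L$ therefore gives
\begin{align}
\dim F'_0+\dim F'_{w-1}&<\dim W'\qquad(W'\ne0),\label{sub}\\
\dim F''_1+\dim F''_w&\geq\dim W''.\label{quot}
\end{align}

The module $F$ has no minimal relation of degree $\leq w$. Such a relation would give $0\ne y\in F_0$ with $\beta y\in F_{w-1}$. Then $W'=Cy$, which has dimension at most $e$, would violate \eqref{sub}.

Nor has $F$ a minimal generator of degree $\geq w+2$. Such a generator would give a functional $\lambda\neq0$ killing $F_{w+1}+\beta F_2$. Let $W''$ be dual to the cyclic module $\lambda C$, which has dimension at most $e$. If $w=1$, then $\lambda$, $\lambda\beta$ and $\lambda\beta^2$ kill $F_1$. If $w=2$, then $\lambda$ and $\lambda\beta$ kill $F_2$. Either way \eqref{quot} fails.

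Consequently $H^0(G_1(w))=0$, and $H^1(G_0(j))=0$ for $j\geq1$. Let $G'$ be a subpair and put $W'=G'_0/G'_1$, of dimension $(\deg G'_0-\deg G'_1)/w$. If $W'=0$, then $G'_0=G'_1$ has slope at most $-w-1$. Otherwise $\dim F'_j\geq\chi(G'_0(j))$ for $j<w$, and \eqref{rr} and \eqref{sub} give $\mu(G')<-w$.

For a quotient pair $G''$ we have $\dim F''_j\leq h^0(G''_0(j))=\chi(G''_0(j))$ for $j\geq1$. So \eqref{rr} and \eqref{quot} give $\mu(G'')\geq-w-1$.
\end{proof}

Fix such an $L$, and let $\cE_W$ be the image of $\End_T(L)$ in $\End_C(W)$. Let $\cE$ be the sheaf of endomorphisms of $G_0$ that preserve $G_1$ and induce an element of $\cE_W$. Let $\cE^*$ be its dual under the trace form.

\begin{lem}\label{local}
Let $p\in Z$, let $O$ be the completed local ring of $\PP$ at $p$, and let $\pi$ be a uniformizer. For $a,a'\in\cE_p^*$ the following hold at $p$.
\begin{enumerate}
\item $aG_1\subset G_0$ and $faG_0\subset G_1$.
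\item $faa'\in\cE_p$.
\item For each branch $i$ of $T_p$, the characteristic polynomial of $fa^2$ modulo $\pi$ has $0$ as a root of multiplicity at least $2|x_i|$.
\end{enumerate}
\end{lem}

\begin{proof}
The maximal ideal of the fiber product $T_p\times_{C_p}O$ is generated by $(t,0)$ and a lift of $\pi$. By Cohen's theorem this ring is a quotient of a two-dimensional regular local ring $B$. We get $B/(t)=O$ and $B/(g)=T_p$, where $g$ reduces to a unit times $f$. Lift $G_{0,p}\to W_p$ to a surjection $H_0=B^n\to L_p$. Its kernel $H_1$ is free and reduces to $G_{1,p}$ modulo $t$.

The algebra $\cE_B=\End(H_0)\cap\End(H_1)$ is reflexive, hence free, and $\cE_B/t\cE_B=\cE_p$. Its trace dual therefore reduces to $\cE^*_p$. This dual is
\[
\{a:\ aH_1\subset H_0,\ gaH_0\subset H_1\}.
\]
Indeed, both modules are reflexive, so it suffices to compare them at primes of height one. There the inclusion $H_1\subset H_0$ is diagonal with entries $1$ and $g$, because $L$ is a lattice, and the comparison is immediate. This proves (1) and (2).

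For (3), lift $a$ to this dual. Then $a$ and $ga$ induce maps in both directions between $H_1/gH_0$ and $H_0/H_1$. At the prime $\mathfrak p$ of the branch $i$, these are free modules over $B_{\mathfrak p}/(g)$ of ranks $n-r_i$ and $r_i$. The element $ga^2$ acts on them by the two composites. Hence its characteristic polynomial modulo $\mathfrak p$ has $0$ as a root of multiplicity at least $|n-2r_i|$. The same then holds modulo the maximal ideal of $B$.
\end{proof}

\begin{lem}\label{lift}
The algebra $\Gamma=H^0(\cE)$ is local.
\end{lem}

\begin{proof}
We first show that $H^1(\cE(h))=0$ for $h\geq1$. By Serre duality and Lemma \ref{local}(1), a non-zero class would give non-zero maps
\[
G_1\to G_0(-1-w-h),\qquad G_0\to G_1(1+w-h)
\]
induced by one generic endomorphism. Its kernel and image define a quotient pair $G''$ and a subpair $G'$ with $\mu(G'')\leq\mu(G')-h$. This contradicts Lemma \ref{optimal}.

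Now consider the exact sequence $0\to\mathcal Hom(G_0,G_1)\to\cE\to\cE_W\to0$. It shows that $\cE_W\to H^1(\mathcal Hom(G_0,G_1)(h))$ is onto for $h\geq1$. The graded module $\bigoplus W/F_j$ embeds in $\bigoplus H^1(G_1(j))$. It follows that every $k[X,Y]$-linear map $F\to\bigoplus W/F_j$ of degree $h\geq1$ is induced by an element of $\cE_W$.

Let $\Gamma_F\subset\cE_W$ be the stabilizer of all the $F_j$. Let $\phi\in\End_T(L)$ lift an element of $\Gamma_F$. Then for $h=1$ we have
\[
\phi(M\cap t^jL)\subset M+t^{j+h}L\quad\text{for all }j .
\]
Whenever this holds for some $h$, the map $\phi$ induces maps $F_j\to W/F_{j+h}$ that commute with $X$ and $Y$. They come from some $\phi_1\in\End_T(L)$, and $\phi-t^h\phi_1$ satisfies the condition for $h+1$. After finitely many corrections, $\phi M\subset M$.

So $\Gamma_F$ is a quotient of $\End_S(M)\cap\End_T(L)$. This is a finite $S$-algebra without non-trivial idempotents, hence is local. Finally, $\Gamma\to\Gamma_F$ is onto, and its kernel is nilpotent because the resolution of $F$ is minimal.
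\end{proof}

\subsubsection*{The case where $C$ is reduced}

Here the branches correspond to the points of $Z$, which have degrees $e_i$, and $\cE$ is the full endomorphism sheaf of $G$. If $w=2$, we count the point $X=0$ as an extra index $\infty$. We put $e_\infty=1$ and let $r_\infty$ be the number of summands of $G_0$ of odd degree. Then $\sum e_i=4$ in all cases.

Pairs with $G_1\subset G_0\subset G_1(Z)$ are parabolic bundles, that is, lattices over a hereditary order on $\PP$. For them Serre duality reads
\[
\Ext^1(G,G')\cong\Hom(G',\tau G)^*,\qquad\tau G=\bigl(G_0(-1-w)\subset G_1(1+w)\bigr).
\]
The functor $\tau$ preserves slopes and changes the vector $x=(x_i)$ to $-x$. Moreover,
\[
\dim\End(G)-\dim\Ext^1(G,G)=\chi(\cE)=n^2-\sum e_ir_i(n-r_i)=\sum e_ix_i^2 .
\]

Since $\tau$ preserves slopes, Harder--Narasimhan filtrations split. By Lemma \ref{lift}, our $G$ is therefore semistable. The semistable pairs of one slope form a length category with Serre duality, and such a category is uniserial \cite[Prop.~1.8.2]{CK}. The composition factors of $G$ are thus consecutive $\tau$-translates of one stable pair. So either $x=0$, or $x$ equals the vector of a stable pair, and we may assume that $G$ is stable.

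Let $\delta$ be the dimension of the division algebra $\End(G)$. This algebra acts on the fibers, so $\delta$ divides $n$ and each $e_ir_i$. Hence $|x_i|\geq\delta/2e_i$ whenever $x_i\ne0$, and
\begin{equation}\label{tub}
\delta\geq\sum e_ix_i^2\geq\tfrac\delta2\sum|x_i| .
\end{equation}
Thus $\sum|x_i|\leq2$. This proves the theorem if some $e_i=3$, which is case (E3). Assume from now on that all $e_i\leq2$.

If $n$ is odd, then $\delta$ is odd and divides each of the non-zero integers $2x_i$. Then \eqref{tub} gives $\delta=1$ and $x_i=\pm1/2$ for all $i$, as required.

If $n$ is even, $x$ is integral. It is congruent to a vector of zeros and ones unless $x=\pm2\be_i$ or $x=\be_i-\be_j$. In those cases equality holds throughout \eqref{tub}.
\begin{itemize}
\item If $x=\pm2\be_i$, then $\delta=4e_i$. Choose $l\ne i$ with $e_l\leq e_i$. Then $4$ divides both $r_i$ and $r_l$, although they differ by $2$. So this does not occur.
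\item If $x=\be_i-\be_j$, then $\delta=2e_i=2e_j$. So $r_i$ is even and $n/2$ is odd. This forces $\delta=2$, $e_i=e_j=1$, and $e_l=2$ for the remaining index $l$. For $e=4$ we are in case (E2). For $e=3$ one of $i,j$ is $\infty$, and the rank is congruent to a vector in $\{0,1\}^s$.
\end{itemize}

\subsubsection*{A lemma in linear algebra}

Let $E$ be a finite product of matrix algebras over fields of degree $\kappa$ over $k$. Let $\mathcal V$ be the direct sum of its simple modules, each taken once. Fix a non-degenerate symmetric associative $k$-bilinear form on $E$.

Call a subalgebra $A$ \emph{Lagrangian} if $uA^\perp A^\perp\subset A$ for some central unit $u$ of $E$. Let $\nu(A)$ be the minimum, over $a\in A^\perp$, of the $k$-dimension of the generalized kernel of $a$ on $\mathcal V$.

We will need a consequence of the classification of Dlab and Ringel \cite{DR}. Suppose the Euler form $q(N)=\dim\End N-\dim\Ext^1(N,N)$ of a $k$-species is non-negative. Then every indecomposable representation $N$ satisfies $q(N)\leq\dim_k(\End(N)/\rad)$.

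\begin{lem}\label{lagr}
If $A_1$ and $A_2$ are Lagrangian and $A_1\cap A_2$ is local, then $\nu(A_1)+\nu(A_2)\leq2\kappa$.
\end{lem}

\begin{proof}
For $A$ Lagrangian, $\tilde A=A\oplus A^\perp z$ is a $\Z/2$-graded subalgebra of $E[z]/(z^2-u)$. We use induction on $\dim E$.

Suppose that $\tilde A_1$ has a non-zero nilpotent graded ideal $N_0\oplus N_1z$. Let $H\subsetneq E$ be the stabilizer of $(N_0+N_1)\mathcal V$, and put $J=\rad H=H^\perp$. Since $H$ contains $A_1$ and $A_1^\perp$, we have $J\subset A_1\cap A_1^\perp$. The algebra $H/J$, with the induced form, is of the same kind as $E$.

Let $A'_l$ be the image of $A_l\cap H$ in $H/J$. Its orthogonal is the image of $A_l^\perp\cap H$. Hence $A'_l$ is Lagrangian and $\nu(A_l)\leq\nu(A'_l)$. Also, $A'_1\cap A'_2$ is the image of $A_1\cap A_2$, because $J\subset A_1\subset H$. So induction applies. By symmetry, we may now assume that both $\tilde A_l$ are graded semisimple.

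Let $A$ be either $A_l$. For a graded space put $\sdim U=\dim U_0-\dim U_1$. Let $U$ run over the graded simple $\tilde A$-modules, up to shift of parity. If $U$ has a non-zero odd endomorphism, then $\sdim U=0$, and the corresponding block of $\tilde A$ has $\sdim$ zero and contains an odd unit. Otherwise the block is $\End_D(U)$ for a purely even division ring $D$.

In the second case let $\iota$ be a primitive even idempotent of the block. Then $\iota A^\perp\iota=0$, so $\iota E\iota=\iota A\iota$ is a division ring. Thus $\iota$ is primitive in $E$, and $\dim D=\dim\iota\mathcal V=\kappa$. It follows that $U$ and its shift occur twice in all in $\mathcal V\oplus\mathcal Vz$.

Choose in each block an odd element whose generalized kernel on $U$ has dimension $|\sdim U|$. We obtain
\begin{equation}\label{sd}
\nu(A)\leq\sum_U|\sdim U|,\qquad\sdim\tilde A=\frac1\kappa\sum_U(\sdim U)^2 .
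\end{equation}

The algebras $A_1$ and $A_2$ are semisimple. Consider the species whose representations consist of $A_l$-modules $N_l$ and an $E$-linear map $E\otimes_{A_1}N_1\to E\otimes_{A_2}N_2$. Its Euler form is
\[
q=\dim\End N_1+\dim\End N_2-\dim\Hom_E(E\otimes N_1,E\otimes N_2).
\]
Since $E/A^\perp\cong A$ as bimodules, an $A$-module $N$ satisfies
\[
\dim\End_E(E\otimes N)=\dim\End_AN+\dim\Hom_A(N,A^\perp\otimes N)\leq2\dim\End_AN .
\]
The inequality holds because the graded semisimple algebra $\End_{\tilde A}(\tilde A\otimes N)$ has $\sdim\geq0$. By the Cauchy--Schwarz inequality, $q\geq0$.

The representation $(A_1,A_2,\mathrm{id})$ has endomorphism ring $(A_1\cap A_2)^{\rm op}$, and its Euler form is $(\sdim\tilde A_1+\sdim\tilde A_2)/2$. Put $\delta=\dim_k((A_1\cap A_2)/\rad)$. By \cite{DR} and \eqref{sd},
\[
\sum(\sdim U)^2\leq2\kappa\delta,
\]
where the sum runs over the simple modules of both algebras. Each $\sdim U$ is divisible by $\delta$, since $A_1\cap A_2$ acts on $U_0$ and $U_1$. Hence $\sum|\sdim U|\leq2\kappa$.
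\end{proof}

\subsubsection*{The case where $C$ is not reduced}

Write $f=f_0f_1^2$ with $f_0f_1$ square-free, and let $D$ be the zero set of $f_1$. It consists of one or two rational points, or of one point of degree $2$. Let $\kappa$ be the common degree of its points.

Let $p\in D$. By Lemma \ref{local}(2), $\cE_p+\pi\cE_p^*$ is an order. Choose a maximal order $H_p$ containing it. Since $H_p^*=H_p$, taking duals gives $\pi H_p\subset\cE_p\cap\pi\cE_p^*$. Put
\[
E=\prod_{p\in D}H_p/\pi H_p,\qquad\langle a,b\rangle=\sum_{p\in D}\operatorname{Res}_p\frac{\tr(ab)\,dv}{f_1},\qquad A_2=\prod_{p\in D}\cE_p/\pi H_p .
\]
Then $A_2^\perp=\prod\pi\cE^*_p/\pi H_p$. By Lemma \ref{local}, $A_2$ is Lagrangian and
\[
\nu(A_2)\geq2\kappa\sum_{p\in D}\ \max_{i\text{ at }p}|x_i| .
\]

Let $\cH\supset\cE$ be the sheaf of orders obtained by replacing $\cE_p$ with $H_p$ for $p\in D$. Let $A_1$ be the image of $H^0(\cH)$ in $E$. Then $A_1\cap A_2$ is the image of $\Gamma$, so it is local.

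By Serre duality, $A_1^\perp$ is the image of $H^0(\cH^*(w\deg f_1-1-w))$. For two such sections $a,a'$, the product $f_0aa'$ is a global section of $\cH$. Indeed, it is regular at the zeros of $f_0$ by Lemma \ref{local}(2), and at $X=0$ because $w\deg f_0=2(1+w-w\deg f_1)$. So $A_1$ is Lagrangian.

The characteristic polynomial of the global section $f_0a^2$ has constant coefficients. If $f_0$ is not constant, then $\kappa=1$, and Lemma \ref{local}(3) gives $\nu(A_1)\geq2|x_i|$ for each branch $i$ at a zero of $f_0$.

Divide the branches into \emph{ends}: one end for each point of $D$, and one for all the remaining branches, if there are any. There are at most two ends, and each has at most two branches. Lemma \ref{lagr} now gives
\begin{equation}\label{ends}
\sum_{\text{ends}}\ \max_{i\text{ in the end}}|x_i|\leq1 .
\end{equation}
If $n$ is odd, all $x_i=\pm1/2$. If $n$ is even, $x$ is supported on one end and has entries $0,\pm1$. So $x$ is congruent to a vector in $\{0,1\}^s$ unless it is $\be_i-\be_j$ for an end $\{i,j\}$. Such an end satisfies (E1) or (E2).

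\subsubsection*{The inseparable case}

Assume \eqref{insep}. Then $s=2$ and the two branches satisfy (E1), so it suffices to prove $|r_1-r_2|\leq2$. Every element of $C$ has its square in $k$, so $\dim V\geq3$. If $V=C$, then $\m=tT$ by Nakayama's lemma.

If $\dim V=3$, then $V^2=C$ and $\m^2=t^2T$. The ring $S/tS$ has length $4$, and its maximal ideal is generated by two elements of square zero. Thus $S$ is Gorenstein. By \cite[Prop.~7.2]{Bass}, either $M\cong S$ or $M$ is a module over $(\m:\m)$, which contains $tT$.

In both cases we may therefore assume that $M\supset tL$, where $L=TM$. Put $F=M/tL\subset W$ and $n=\dim_kF$. The stabilizer of $F$ in $\cE_W$ is a quotient of $\End(M)$, so it is local.

Work on $\PP^1_K$ with $f=v^2$, identifying $C$ with $K[v]/(v^2)$. Let $G_0=\cO\otimes_kF$, and let $G_1$ be the kernel of $G_0\to W$. Define $\cE$ as before, with the extra condition that the value at $\infty$ lies in $M_n(k)\subset M_n(K)$. Then $H^0(\cE)$ is the stabilizer of $F$, and Lemma \ref{local} holds at $v=0$.

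Repeat the construction above with $D=\{0,\infty\}$ and the differential $dv/v$, taking $H_\infty=\End(G_0)_\infty$. Compose the residues with a $k$-linear functional on $K$ whose kernel is $k$. The factor $M_n(k)$ of $A_2$ at $\infty$ is then its own orthogonal. So is $A_1$, because $\cH^*=\cH$ and $\Omega(D)$ is trivial. Lemma \ref{lagr}, with $\kappa=2$, gives $|x_i|\leq1$. This completes the proof of Theorem \ref{tame}. \qed

\section{Direct-sum Decompositions over Non-complete Rings}

Let $R$ be a reduced one-dimensional local ring and put $S=\hat R$. Call two branches of $S$ \emph{glued} if they lie over the same prime of $R$. The following description of $\C(R)$ is due to Levy and Odenthal \cite[Thm.~6.2]{LO1} when $S$ is reduced.

\begin{prop}\label{extended}
Completion identifies $\C(R)$ with the monoid of $S$-lattices whose ranks agree on glued branches.
\end{prop}

\begin{proof}
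Completion is injective on isomorphism classes \cite[2.5.8]{EGA}. Since $R$ is reduced, the completion of an MCM module is a lattice of the stated kind. Conversely, such a lattice embeds with finite colength in $\hat N$, where $N$ is a suitable direct sum of quotients of $R$ by minimal primes. It is therefore the completion of a submodule of $N$.
\end{proof}

Let $\Lambda\cong\Z^m$ be the quotient of $\Z^s$ by the vectors that agree on glued branches. Let $\Lambda_0\subset\Lambda$ be the set of classes of ranks of indecomposable lattices. Lattices satisfy the Krull-Schmidt theorem, so $\C(R)$ consists of the elements of class $0$ in a free monoid. It therefore has the same sets of lengths as the block monoid $\mathcal B(\Lambda_0)$ of zero-sum sequences over $\Lambda_0$ \cite[Sec.~3.4]{GH}.

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a reduced Noetherian local ring of dimension one, and let $m=\#\Spec(\hat R)-\#\Spec(R)$.
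\begin{enumerate}
\item $\C(R)$ is factorial if and only if $m=0$ or $R$ has multiplicity $2$.
\item If $m>0$ and $\hat R$ is wild, every finite non-empty set of integers $\geq2$ is the set of lengths of an MCM $R$-module. In particular, $\rho(\C(R))=\infty$.
\item If $m>0$ and $\hat R$ is tame, then $\rho(\C(R))$ is given by the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
glued branches&$m$&no exceptional pair glued&an exceptional pair glued\\\hline
one pair&$1$&$1$&$3/2$\\
one triple&$2$&$3/2$&$2$\\
two pairs&$2$&$2$&$5/2$\\
all four&$3$&$5/2$&$3$\\\hline
\end{tabular}
\end{center}
\end{enumerate}
Thus $\C(R)$ is half-factorial exactly when $m=0$, or when $m=1$, $\hat R$ is tame and the glued pair is not exceptional.
\end{thm}

\begin{proof}
(2) By Theorem \ref{wild}, $\Lambda_0=\Lambda$. Kainrath \cite{Kai} proved that every finite non-empty set of integers $\geq2$ is a set of lengths in the block monoid of an infinite abelian group.

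(3) Each non-zero vector in $\{0,1\}^s$ is the rank of a cyclic lattice, namely the image of $S$ in a product of some of the $Q_i$. If $i$ and $j$ are not glued, the class of $\be_i-\be_j$ is also that of a vector in $\{0,1\}^s$. By Theorem \ref{tame} and Proposition \ref{exist}, $\Lambda_0$ consists of the classes of $\{0,1\}^s$ and of the $\pm(\be_i-\be_j)$ for glued exceptional pairs.

In particular $\Lambda_0=-\Lambda_0$. Let $\mathsf D$ be the greatest length of a minimal zero-sum sequence over $\Lambda_0$. Then the elasticity is $\mathsf D/2$. It is at most $\mathsf D/2$ because minimal zero-sum sequences other than $0$ have length at least $2$. This value is attained by a longest minimal sequence together with its negative.

In $\Z^r$, with basis $\epsilon_1,\dots,\epsilon_r$, put
\[
\Phi_{r,l}=\{\pm\epsilon_a\pm\epsilon_b: a<b\}\cup\{\pm2\epsilon_a:a\leq l\},\qquad
\Phi_r^+=\Phi_{r,r}\cup\{\pm\epsilon_a:a\leq r\}.
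\]
Number the branches so that the glued ones come first, and so that glued exceptional pairs are among $\{1,2\}$ and $\{3,4\}$. In the third row let these be the two glued pairs. Then $\Lambda_0\setminus\{0\}$ is isomorphic to the following set.
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
glued branches&coordinates on $\Lambda$&not exceptional&exceptional\\\hline
one pair&$r_1-r_2$&$\{\pm1\}$&$\Phi_1^+$\\
one triple&$(r_1+r_2-2r_3,\ r_1-r_2)$&$\Phi_{2,1}$&$\Phi_{2,2}$\\
two pairs&$(r_1-r_2,\ r_3-r_4)$&$\Phi_{2,2}$&$\Phi_2^+$\\
all four&$(r_1+r_2-r_3-r_4,\ r_1-r_2,\ r_3-r_4)$&$\Phi_{3,1}$&$\Phi_{3,3}$\\\hline
\end{tabular}
\end{center}
(For the first entry of the third row, apply $(a,b)\mapsto(a+b,a-b)$.) It remains to show that $\mathsf D$ is $2r+1$ for $\Phi_r^+$, is $2r$ for $\Phi_{r,r}$, and is $2r-1$ for $\Phi_{r,1}$ when $r\geq2$.

View $\pm\epsilon_a\pm\epsilon_b$ as an edge with signed ends, $\pm2\epsilon_a$ as a loop, and $\pm\epsilon_a$ as a half-edge. In a minimal zero-sum sequence, match the positive and negative ends at each vertex. This produces one closed walk, or one walk between two half-edges. By minimality the walk cannot arrive at a vertex twice with the same sign. So it makes at most $2r$ passages through vertices. Its length is at most $2r$ if it is closed and at most $2r+1$ otherwise.

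Suppose a closed walk has length $2r$ and $r\geq2$. No two vertices occur in the cyclic order $a,b,a,b$, since two of the four arcs would then form a shorter zero-sum sequence. Hence the walk has loops at two different vertices, which is impossible in $\Phi_{r,1}$. This proves the upper bounds.

For the lower bounds, start with $2\epsilon_1$ followed by two copies of each $\epsilon_{a+1}-\epsilon_a$ for $a<r$. Finish with $-\epsilon_r,-\epsilon_r$ for $\Phi_r^+$, and with $-2\epsilon_r$ for $\Phi_{r,r}$. For $\Phi_{r,1}$, use only $a<r-1$ and finish with $-\epsilon_{r-1}+\epsilon_r$ and $-\epsilon_{r-1}-\epsilon_r$. These are minimal zero-sum sequences of the required lengths.

(1) If $m=0$, the monoid is free by Proposition \ref{extended}. Suppose $m>0$ and $e=2$. Then $S$ is reduced with two regular branches, and every indecomposable lattice is isomorphic to an ideal \cite{Bass}. The only ones of non-constant rank are $S/P_1$ and $S/P_2$, so $\C(R)$ is free.

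If $m\geq2$, then (2) and (3) show that $\C(R)$ is not factorial. So suppose $m=1$ and $e\geq3$, with branches $1$ and $2$ glued. We exhibit two non-isomorphic indecomposables $M,M'$ with $r_1-r_2=1$. Let $M$ be the image of $S$ in $Q_1$.
\begin{itemize}
\item If $s\geq3$, let $M'$ be the image of $S$ in $Q_1\times Q_3$.
\item If $s=2$ and $e_1\geq2$, let $M'$ be the blow-up of the ring $M$.
\item If $s=2$ and $e_1=1$, then $e_2\geq2$. Let $M^0$ be the image of $S_1$ in $Q_2$. Apply Lemma \ref{glue} with $\dim_kM^0/M^1=2$ to get $M'$ of rank $(2,1)$.
\end{itemize}
By symmetry there are non-isomorphic indecomposables $N,N'$ with $r_1-r_2=-1$. The isomorphism
\[
(M\oplus N)\oplus(M'\oplus N')\cong(M\oplus N')\oplus(M'\oplus N)
\]
gives two different factorizations in $\C(R)$.
\end{proof}

All six values of the elasticity occur for domains. By Lech's theorem \cite{Lech}, each ring $\mathbb C[[x,y]]/(g)$ below is the completion of a local domain $R$, and Theorem \ref{main} gives the following values.
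\begin{center}
\begin{tabular}{|l|c||l|c|}\hline
$g$&$\rho(\C(R))$&$g$&$\rho(\C(R))$\\\hline
$(x^2-y^3)(y^2-x^3)$&$1$&$xy(x^2-y^2)$&$5/2$\\
$xy(x+y)$&$3/2$&$xy(x+y)(y-x^2)$&$3$\\
$y(y-x^2)(y-x^3)$&$2$&$x(y^3-x^4)$&$\infty$\\\hline
\end{tabular}
\end{center}
The first and last of these rings both have infinite Cohen-Macaulay type, and each has two branches of finite type. The first gives a half-factorial monoid, while the last realizes every finite non-empty set of integers $\geq2$ as a set of lengths.

\end{document}
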